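\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\oh}{\hat{\mathfrak{o}}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Mp}{\widetilde{Sp_m(\mathbb{A}_f)}}
\newcommand{\tp}[1]{{}^t\!#1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The Kohnen plus space by averaging]{The Kohnen plus space for Hilbert-Siegel modular forms: a proof by averaging}
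\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kohnen plus space is cut out of a space of modular forms of half-integral weight by a congruence on the indices of the Fourier coefficients.
Extending work of Kohnen, Eichler-Zagier, Ibukiyama and Hiraga-Ikeda, Su proved for Hilbert-Siegel modular forms that it is the fixed space of an idempotent Hecke operator and that it is isomorphic to a space of Jacobi forms of index one.
We deduce both theorems from one averaging argument.
It uses no induction on the ramification of $2$, no Gauss sums and no irreducibility statement, and it is the same for all totally real fields and all genera.
\end{abstract}
\maketitle

\section*{Notations}
Throughout, $m\geq1$ and $F$ is a totally real field of degree $n\geq1$, with integers $\oo$, different $\dd$ and finite adeles $\Af$.
We put $\oh=\prod_{v<\infty}\oo_v$ and $\ee(x)=e^{2\pi\sqrt{-1}x}$.
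Vectors are columns, and $B[x]=\tp{x}Bx$.
The indices $\lambda,\mu$ run over the $2^{mn}$ classes of $\oo^m/2\oo^m$.
The lattice of half-integral matrices in $\Sym_m(F)$ is $L_m^*$.
The $m\times m$ blocks of a symplectic matrix $g\in Sp_m$ are always called $a,b,c,d$.

The Siegel upper half-space of genus $m$ is $\mathfrak{h}_m$, and $(z,w)$ is a variable in $\mathfrak{h}_m^n\times(\mathbb{C}^m)^n$.
We embed $F$ in $\mathbb{R}^n$, operate on $n$-tuples componentwise, and write $\Tr$ for the sum of the components.
For $T\in\Sym_m(F)$ we put $q^T=\ee(\Tr(\tr(Tz)))$, and $T>0$ (resp.\ $T\geq0$) means that $T$ is totally positive definite (resp.\ semi-definite).
For $l\in\mathbb{Z}^n$ we put $\det(cz+d)^l=\prod_i\det(c_iz_i+d_i)^{l_i}$; an integer $l$ stands for $(l,\dots,l)$.

\section{Introduction}
We begin with the objects that occur in the two theorems.
For fractional ideals $\mathfrak{b},\mathfrak{c}$ with $\mathfrak{bc}\subset\oo$, let $K[\mathfrak{b},\mathfrak{c}]$ be the group of all $g\in Sp_m(\Af)$ with
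\[
a,d\in M_m(\oh),\qquad b\in M_m(\mathfrak{b}\dd^{-1}\oh),\qquad c\in M_m(\mathfrak{c}\dd\oh).
\]
We shall use
\[
K=K[1,1],\quad K_0(4)=K[1,4],\quad K^0(\mathfrak{a})=K[\mathfrak{a},1],\quad K'=K[\tfrac14,4],
\]
together with $\Gamma=Sp_m(F)\cap K$ and $\Gamma_0(4)=Sp_m(F)\cap K_0(4)$.
Fix a weight $k\in\mathbb{Z}^n$.
For $g\in Sp_m(F)$ and $l\in\mathbb{Z}^n$, put
\[
(G|_lg)(z,w)=\frac{\ee(-\Tr(\tp{w}(cz+d)^{-1}cw))}{\det(cz+d)^{l}}\,G(gz,\tp{(cz+d)^{-1}}w).
\]

\begin{definition}\label{def:jacobi}
The space $J_{k+1,1}$ of Jacobi forms consists of the holomorphic functions $G(z,w)$ with the following properties.
\begin{enumerate}
\item[(J1)] $G(z,w+zx+y)=\ee(-\Tr(z[x]+2\,\tp{x}w))G(z,w)$ for $x\in\oo^m$ and $y\in(\dd^{-1})^m$.
\item[(J2)] $G|_{k+1}g=G$ for $g\in\Gamma$.
\item[(J3)] For each $g\in Sp_m(F)$, the expansion
\[
G|_{k+1}g=\sum_{N\in\Sym_m(F),\ r\in F^m}f_g(N,r)\,q^N\ee(\Tr(\tp{r}w))
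\]
is supported on $N-r\,\tp{r}/4\geq0$.
\end{enumerate}
Replacing $\geq$ by $>$ in (J3) defines the space $J_{k+1,1}^{\mathrm{CUSP}}$ of cusp forms.
\end{definition}

As we recall in Section \ref{sec:jacobi}, such a function has a unique theta expansion
\begin{equation}\label{eq:thetaexp}
G=\sum_\lambda G_\lambda(z)\theta_\lambda(z,w),\qquad
\theta_\lambda=\sum_{r\in\lambda+2\oo^m}\ee\left(\Tr(z[r]/4+\tp{r}w)\right).
\end{equation}

We turn to half-integral weight.
Let $\mathcal{G}$ be the group of pairs $\gamma=(g,j)$, where $g\in Sp_m(F)$ and $j(z)$ is a holomorphic square root of $\prod_i\det(c_iz_i+d_i)$.
It acts on functions on $\mathfrak{h}_m^n$ by
\[
(h|\gamma)(z)=j(z)^{-1}\det(cz+d)^{-k}h(gz).
\]
Let $\Mp$ be the metaplectic double cover; a tilde will denote inverse images in it.
The adelic metaplectic group splits canonically over $Sp_m(F)$ \cite{Weil}.
Viewing $\gamma$ as an archimedean element, let $\gamma_f\in\Mp$ be the element for which $\gamma\gamma_f$ is the canonical lift of $g$.
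Then $\gamma\mapsto\gamma_f$ is an injective homomorphism, and its image is dense by strong approximation.

Let $\mathcal{M}$ be the space of modular forms of weight $k+1/2$ and arbitrary level.
Thus $h\in\mathcal{M}$ if $h$ is holomorphic, $h|\gamma=h$ whenever $\gamma_f$ lies in a sufficiently small open subgroup, and every $h|\gamma$ is a Fourier series in the $q^T$ with $T\geq0$.
Requiring $T>0$ defines the subspace $\mathcal{M}_0$ of cusp forms.
When $mn>1$, the condition $T\geq0$ and condition (J3) are automatic by K\"ocher's principle.
By density, the rule
\begin{equation}\label{eq:rho}
\rho(\gamma_f)h=h|\gamma^{-1}
\end{equation}
extends uniquely to a smooth genuine representation $\rho$ of $\Mp$ on $\mathcal{M}$, which preserves $\mathcal{M}_0$.
On the adelic lifts of the forms, $\rho$ is right translation.

Let $\psi_1$ be the character of $\Af$ with $\psi_1(x)=\ee(-\Tr(x))$ for $x\in F$.
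It is the finite part of the character of $\mathbb{A}/F$ whose real components are $\ee(x)$.
Fix a unit $\eta\in\oo^\times$ and put $\psi(x)=\psi_1(\eta x)$.
Let $\omega=\omega_\psi$ be the Weil representation of $\Mp$ on the Schwartz space $\mathbb{S}(\Af^m)$.
It is smooth, genuine, and unitary for $(\phi_1,\phi_2)=\int\phi_1\overline{\phi_2}\,dX$, where $\oh^m$ has volume $1$.
Write $\Phi_\lambda$ for the characteristic function of $\lambda/2+\oh^m$.
We shall check in Section \ref{sec:weil} that
\[
\omega(g)\Phi_0=\varepsilon(g)^{-1}\Phi_0\qquad(g\in\widetilde{K_0(4)})
\]
for a character $\varepsilon$.

\begin{definition}
The space $M_{k+1/2}(\Gamma_0(4))$ consists of the $h\in\mathcal{M}$ with $h|\gamma=\varepsilon(\gamma_f)h$ for all $\gamma$ lying over $\Gamma_0(4)$.
Such a form $h=\sum_Tc(T)q^T$ belongs to the plus space $M^+_{k+1/2}(\Gamma_0(4))$ if every $T$ with $c(T)\neq0$ lies in $\eta\lambda\,\tp{\lambda}+4L_m^*$ for some $\lambda$.
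The intersections of these two spaces with $\mathcal{M}_0$ are $S_{k+1/2}(\Gamma_0(4))$ and $S^+_{k+1/2}(\Gamma_0(4))$.
\end{definition}

The plus space goes back to Kohnen \cite{Kohnen} for $m=n=1$, to Ibukiyama \cite{Ibu92} for $n=1$, and to Hiraga and Ikeda \cite{HI} for $m=1$.
The general definition is that of Su \cite[\S\S6--7]{Su}.
Following \cite{HI} and \cite[\S4]{Su}, we let $E^K$ act on any smooth genuine representation $\pi$ of $\Mp$ by
\begin{equation}\label{eq:EK}
\pi(E^K)=2^{mn}\int_{K'}(\Phi_0,\omega(g)\Phi_0)\,\pi(g)\,dg.
\end{equation}
The integrand does not depend on the lift of $g$, and the conjugate groups $K$ and $K'$ have volume $1$.

\begin{theorem}[{Su \cite[Theorems 1.1 and 7.1]{Su}}]\label{thm:1}
For every $k$ and $\eta$, the operator $\rho(E^K)$ is idempotent, and its fixed subspaces are
\begin{align*}
M_{k+1/2}(\Gamma_0(4))^{E^K}&=M^+_{k+1/2}(\Gamma_0(4)),\\
S_{k+1/2}(\Gamma_0(4))^{E^K}&=S^+_{k+1/2}(\Gamma_0(4)).
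\end{align*}
\end{theorem}

For $h=\sum_Tc(T)q^T\in\mathcal{M}$, put
\[
h_\lambda(z)=\sum_{T\in\eta\lambda\,\tp{\lambda}+4L_m^*}c(T)q^{T/4}.
\]

\begin{theorem}[{Su \cite[Theorems 1.2 and 8.1]{Su}}]\label{thm:2}
Let $\eta=-1$. For every $k$, the maps
\[
h\longmapsto\sum_\lambda h_\lambda(z)\theta_\lambda(z,w),\qquad G\longmapsto\sum_\lambda G_\lambda(4z)
\]
are mutually inverse isomorphisms between $M^+_{k+1/2}(\Gamma_0(4))$ and $J_{k+1,1}$.
They identify $S^+_{k+1/2}(\Gamma_0(4))$ with $J^{\mathrm{CUSP}}_{k+1,1}$.
\end{theorem}

The hypotheses $m>1$, $n>1$ and the parity conditions of \cite{Su} are not needed; Remark \ref{rem:conv} compares the conventions.
Theorem \ref{thm:2} is due to Eichler and Zagier \cite{EZ} for $m=n=1$, to Ibukiyama \cite{Ibu92} for $n=1$, and to Hiraga and Ikeda \cite{HI} for $m=1$.

The difficult point in both theorems is that the components $h_\lambda$ of a form in the plus space transform under the whole of $\Gamma$ by the Weil representation.
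Over $\mathbb{Q}$, Ibukiyama separates the components with the translations $z\mapsto z+2s$, $s$ diagonal, and computes the action of the lower unipotent generators.
His recent extension to higher levels over $\mathbb{Q}$ \cite{Ibu26} also works with generators and explicit transformation formulas.
Su adapts the method to $F$ by an induction with $\ord_v2$ steps at each $v\mid2$, evaluating multiple exponential sums at each step \cite[Lemma 3.1]{Su}.
He also needs the irreducibility of a finite Weil representation, which he derives from a result of \cite{HI} on Gauss sums.

We keep Ibukiyama's idea of separating the components by translations and add two observations.
First, the translations divisible by the \emph{radical} of $2\oo$ separate all the components at once, however ramified $2$ may be.
Second, if the form is paired with the Weil representation before it is translated, then the average over these translations is a trace to a larger group, so its invariance requires no computation.

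For $m=n=1$ and $\eta=-1$ the argument reads as follows.
The product $H(z,w)=h(z/4)(\theta_0+\theta_1)$ is invariant under the matrices of $SL_2(\mathbb{Z})$ with $4\mid b$.
Hence its trace
\[
\tfrac12\bigl(H(z,w)+H(z+2,w)\bigr)=h_0\theta_0+h_1\theta_1
\]
is invariant under those with $2\mid b$.
The right side is visibly invariant under $z\mapsto z+1$ as well, and therefore under $SL_2(\mathbb{Z})$.

That a unipotent average can lower the level is a familiar fact, which underlies the $U_p$-lemma of Atkin and Lehner \cite{AL} and Jacquet's lemma \cite{Cas}.
Traces are also a standard way to produce vector-valued forms from scalar ones; see \cite{BB,Zhang}.
Beyond the facts used above to state the theorems, our proofs quote only the defining formulas of the Weil representation and the transformation law of theta series.
No result of \cite{Su} or \cite{HI} is used.

Section \ref{sec:weil} contains standard preliminaries, and Section \ref{sec:key} the averaging argument.
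In Section \ref{sec:idem} we recognize $E^K$ as an average of the same kind.
Theorems \ref{thm:1} and \ref{thm:2} are then read off in Sections \ref{sec:plus} and \ref{sec:jacobi}.

\section{The Weil representation}\label{sec:weil}
Fix a finite idele $\delta$ that generates $\dd\oh$. For $x\in\Af$ we have
\begin{equation}\label{eq:dual}
\psi(xy/\delta)=1\text{ for all }y\in\oh\iff x\in\oh,
\end{equation}
and likewise for $\psi_1$.
For $B\in\Sym_m(\Af)$ and $A\in GL_m(\Af)$, let $\mathbf{u}(B)$, $\mathbf{m}(A)$, $\mathbf{w}$ be elements of $\Mp$ lying over
\[
\begin{pmatrix}I_m&B/\delta\\0&I_m\end{pmatrix},\qquad
\begin{pmatrix}A&0\\0&\tp{A}^{-1}\end{pmatrix},\qquad
\begin{pmatrix}0&-I_m/\delta\\\delta I_m&0\end{pmatrix}.
\]
We take for $\mathbf{u}$ the unique lift that is a homomorphism; the other lifts are arbitrary.
The Weil representation satisfies (\cite{Weil,Rao})
\begin{align*}
\omega(\mathbf{u}(B))\phi(X)&=\psi(B[X]/\delta)\,\phi(X),\\
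\omega(\mathbf{m}(A))\phi(X)&\doteq|\det A|^{1/2}\,\phi(\tp{A}X),\\
\omega(\mathbf{w})\phi(X)&\doteq2^{-mn/2}\int_{\Af^m}\phi(Y)\,\psi(-2\,\tp{X}Y/\delta)\,dY.
\end{align*}
Here $\doteq$ means equality up to a factor of absolute value $1$ that is independent of $\phi$ and $X$.
We never need its value.

For a nonzero ideal $\mathfrak{a}\subset\oo$, put $U(\mathfrak{a})=\{\mathbf{u}(B)\mid B\in\Sym_m(\mathfrak{a}\oh)\}$.
Let $P$ be the inverse image of $\{g\in K\mid b=0\}$.
It is generated by $\mathbf{w}U(\oo)\mathbf{w}^{-1}$ and all the lifts $\mathbf{m}(A)$ with $A\in GL_m(\oh)$.
Finally, let
\[
\rr=\prod_{\mathfrak{p}\mid2}\mathfrak{p}
\]
be the radical of $2\oo$.

\begin{lemma}\label{lem:groups}
We have $\widetilde{K^0(\rr)}=U(\rr)\widetilde{K^0(4)}$.
Moreover, $\widetilde{K^0(\mathfrak{a})}=U(\mathfrak{a})PU(\mathfrak{a})$ for every $\mathfrak{a}$, and in particular $\widetilde{K}=U(\oo)PU(\oo)$.
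\end{lemma}
\begin{proof}
It suffices to argue in $Sp_m(F_v)$ for each finite place $v$.
After conjugating by $\mathrm{diag}(\delta I_m,I_m)$, we may suppose that $\delta=1$.
If $g\in Sp_m(\oo_v)$ has $d\in GL_m(\oo_v)$, then $bd^{-1}$ is symmetric and
\begin{equation}\label{eq:LU}
g=\begin{pmatrix}I_m&bd^{-1}\\0&I_m\end{pmatrix}\begin{pmatrix}\tp{d}^{-1}&0\\c&d\end{pmatrix}.
\end{equation}
This applies whenever $b\equiv0$ mod $\mathfrak{p}_v$, since $a\,\tp{d}-b\,\tp{c}=I_m$.
It gives the first assertion at $v\mid2$ and the second at $v\mid\mathfrak{a}$.
At $v\nmid2$ the groups $K^0(\rr)$ and $K^0(4)$ have the same component, so the first assertion is proved.

At $v\nmid\mathfrak{a}$ it is enough, by (\ref{eq:LU}), to find a symmetric $B$ over the residue field for which $cB+d$ is invertible.
Multiplying $g$ on both sides by block diagonal symplectic matrices, we may assume that $d=\mathrm{diag}(I_s,0)$ over that field.
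As $c\,\tp{d}$ is symmetric and $(c\ d)$ has rank $m$, the matrix $c$ is then block upper triangular with invertible lower right block.
So $B=\mathrm{diag}(0,I_{m-s})$ works.
\end{proof}

Let $W$ be the space with orthonormal basis $\{\Phi_\lambda\}$, and put
\[
\Phi=\sum_\lambda\Phi_\lambda,\qquad
\chi_\lambda(B)=\psi\left(\frac{B[\lambda]}{4\delta}\right)\quad(B\in\Sym_m(\oh)).
\]
The first formula for $\omega$ gives
\begin{equation}\label{eq:eigen}
\omega(\mathbf{u}(B))\Phi_\lambda=\chi_\lambda(B)\Phi_\lambda\qquad(B\in\Sym_m(\oh)).
\end{equation}

\begin{lemma}\label{lem:W}
The space $W$ is stable under $\widetilde{K}$, and there is a unitary character $\check\varepsilon$ of $\widetilde{K^0(4)}$ such that $\omega(g)\Phi=\check\varepsilon(g)^{-1}\Phi$.
\end{lemma}
\begin{proof}
For $A\in GL_m(\oh)$, the element $\mathbf{m}(A)$ permutes the $\Phi_\lambda$ up to a common scalar.
By (\ref{eq:dual}),
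\[
\omega(\mathbf{w})\Phi_\lambda\doteq2^{-mn/2}\sum_\mu\psi\left(-\frac{\tp{\lambda}\mu}{2\delta}\right)\Phi_\mu.
\]
So $U(\oo)$ and $P$ preserve $W$.
Also, $\Phi$ is a multiple of $\omega(\mathbf{w})\Phi_0$ and hence is fixed by $\mathbf{w}U(\oo)\mathbf{w}^{-1}$.
Thus $P$ preserves the line $\mathbb{C}\Phi$, while $U(4)$ acts trivially on $W$.
Both claims now follow from Lemma \ref{lem:groups}.
\end{proof}

The element $\mathbf{t}=\mathbf{m}(2I_m)$ satisfies
\begin{equation}\label{eq:t}
\mathbf{t}\widetilde{K'}\mathbf{t}^{-1}=\widetilde{K},\qquad
\mathbf{t}\widetilde{K_0(4)}\mathbf{t}^{-1}=\widetilde{K^0(4)},\qquad
\omega(\mathbf{t})\Phi_0\doteq2^{-mn/2}\Phi.
\end{equation}
So the character $\varepsilon$ of the introduction exists, and $\varepsilon(g)=\check\varepsilon(\mathbf{t}g\mathbf{t}^{-1})$.

\section{The key lemma}\label{sec:key}
The arithmetic of the prime $2$ enters only through the following fact.

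\begin{lemma}\label{lem:sep}
The restrictions of the $2^{mn}$ characters $\chi_\lambda$ to $\Sym_m(\rr\oh)$ are distinct.
\end{lemma}
\begin{proof}
Suppose that $\chi_\lambda$ and $\chi_\mu$ agree there, and let $x,y\in\oo$ be corresponding coordinates of $\lambda$ and $\mu$.
Testing on diagonal matrices gives $x^2-y^2\in4\rr^{-1}$ by (\ref{eq:dual}).
Let $v\mid2$ and $e=\ord_v2$, so that $\ord_v(x^2-y^2)\geq2e-1$.
If $\ord_v(x-y)<e$, then $x+y=(x-y)+2y$ has the same order as $x-y$, and $\ord_v(x^2-y^2)\leq2e-2$, a contradiction.
Hence $x\equiv y$ mod $2\oo$.
\end{proof}

Let $(\pi,V)$ be a smooth genuine representation of $\widetilde{K}$.
Denote by $V^+$ the space of all $f\in V$ such that
\begin{enumerate}
\item[(a)] $\pi(g)f=\check\varepsilon(g)^{-1}f$ for $g\in\widetilde{K^0(4)}$;
\item[(b)] $f=\sum_\lambda f_\lambda$, where $\pi(\mathbf{u}(B))f_\lambda=\chi_\lambda(B)f_\lambda$ for $B\in\Sym_m(\oh)$.
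\end{enumerate}
The vectors $f_\lambda\in V$ are unique because the $\chi_\lambda$ are distinct.

The group $\widetilde{K}$ acts smoothly on $\Hom(W,V)$ by $g\cdot R=\pi(g)R\,\omega(g)^{-1}$.
For a compact subgroup $H$, let $\Av_HR$ be the average of $g\cdot R$ over $g\in H$, which is the mean of the finite orbit $H\cdot R$.
To any $f\in V$ we attach the map $R_f:\phi\mapsto(\phi,\Phi)f$.
By unitarity,
\begin{equation}\label{eq:gR}
(g\cdot R_f)(\phi)=(\phi,\omega(g)\Phi)\,\pi(g)f.
\end{equation}

\begin{lemma}\label{lem:key}
For $f\in V^+$, the linear map $\iota_f:\Phi_\lambda\mapsto f_\lambda$ is $\widetilde{K}$-equivariant and equals $\Av_{\widetilde{K}}R_f$.
The map $f\mapsto\iota_f$ is an isomorphism $V^+\cong\Hom_{\widetilde{K}}(W,V)$, with inverse $\iota\mapsto\iota(\Phi)$.
\end{lemma}
\begin{proof}
By (b) and (\ref{eq:gR}),
\[
(\mathbf{u}(B)\cdot R_f)(\Phi_\mu)=\sum_\lambda\overline{\chi_\mu(B)}\chi_\lambda(B)f_\lambda.
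\]
By Lemma \ref{lem:sep}, the average of this over $B\in\Sym_m(\rr\oh)$ is $f_\mu$. Thus
\[
\iota_f=\Av_{U(\rr)}R_f.
\]
By (a) and (\ref{eq:gR}), $R_f$ is fixed by $\widetilde{K^0(4)}$.
Its orbit under $U(\rr)$ is therefore its orbit under $U(\rr)\widetilde{K^0(4)}=\widetilde{K^0(\rr)}$.
So $\iota_f$ is fixed by this group, which contains $P$.
By (b) and (\ref{eq:eigen}), $\iota_f$ is also fixed by $U(\oo)$.
Hence it is fixed by $\widetilde{K}=U(\oo)PU(\oo)$, and $\iota_f=\Av_{\widetilde{K}}\iota_f=\Av_{\widetilde{K}}R_f$.

Clearly $\iota_f(\Phi)=f$.
Conversely, if $\iota$ is equivariant, then Lemma \ref{lem:W} and (\ref{eq:eigen}) show that $f=\iota(\Phi)$ satisfies (a) and (b) with $f_\lambda=\iota(\Phi_\lambda)$.
\end{proof}

\section{The idempotent $E^K$}\label{sec:idem}
\begin{proposition}\label{prop:E}
Let $(\pi,V)$ be a smooth genuine representation of $\Mp$.
Then $\Pi=\pi(\mathbf{t})\pi(E^K)\pi(\mathbf{t})^{-1}$ is a projection of $V$ onto $V^+$.
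\end{proposition}
\begin{proof}
By (\ref{eq:EK}), (\ref{eq:t}) and (\ref{eq:gR}), every $f\in V$ satisfies
\[
\Pi f=\int_K(\Phi,\omega(g)\Phi)\,\pi(g)f\,dg=(\Av_{\widetilde{K}}R_f)(\Phi).
\]
The map $\Av_{\widetilde{K}}R_f$ is equivariant, so $\Pi f\in V^+$ by Lemma \ref{lem:key}.
If $f\in V^+$, the same lemma gives $\Pi f=\iota_f(\Phi)=f$.
\end{proof}

\section{The Kohnen plus space}\label{sec:plus}
We now take $V=\mathcal{M}$ or $\mathcal{M}_0$.
Let $h=\sum_Tc(T)q^T\in\mathcal{M}$.
By (\ref{eq:rho}), $\rho(\mathbf{t})h$ is a nonzero constant times $h(z/4)$.
Also,
\begin{equation}\label{eq:fourier}
\rho(\mathbf{u}(B))h=\sum_T\psi_1(\tr(TB)/\delta)\,c(T)q^T\qquad(B\in\Sym_m(\Af)).
\end{equation}
Indeed, if $B/\delta=S\in\Sym_m(F)$, then both sides are $h(z-S)$.
Such $B$ are dense, and each Fourier coefficient on either side is locally constant in $B$.

\begin{proposition}\label{prop:plus}
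Let $h\in\mathcal{M}$ and $f(z)=h(z/4)$.
Then $h$ lies in $M^+_{k+1/2}(\Gamma_0(4))$ if and only if $f\in\mathcal{M}^+$, and in that case $f_\lambda=h_\lambda$.
The same holds for $S^+_{k+1/2}(\Gamma_0(4))$ and $\mathcal{M}_0^+$.
\end{proposition}
\begin{proof}
By density, $h\in M_{k+1/2}(\Gamma_0(4))$ means that $\rho(g)h=\varepsilon(g)^{-1}h$ for all $g\in\widetilde{K_0(4)}$.
By (\ref{eq:t}), this is condition (a) for $f$.

Since $\rho$ is smooth, $f$ is a finite sum of eigenvectors in $\mathcal{M}$ for the compact abelian group $U(\oo)$.
By (\ref{eq:fourier}), the term $c(T)q^{T/4}$ of $f$ belongs to the character $B\mapsto\psi_1(\tr(TB)/4\delta)$.
By (\ref{eq:dual}), this character is $\chi_\lambda$ exactly when
\[
\tr\bigl((T-\eta\lambda\,\tp{\lambda})B\bigr)\in4\oh\quad\text{for all }B\in\Sym_m(\oh),
\]
that is, when $T\in\eta\lambda\,\tp{\lambda}+4L_m^*$.
So the $\chi_\lambda$-component of $f$ is $h_\lambda$, and (b) is the plus condition.
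Finally, $h\in\mathcal{M}_0$ if and only if $f\in\mathcal{M}_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:E}, $\rho(E^K)$ projects $\mathcal{M}$ onto $\rho(\mathbf{t})^{-1}\mathcal{M}^+$ and $\mathcal{M}_0$ onto $\rho(\mathbf{t})^{-1}\mathcal{M}_0^+$.
By Proposition \ref{prop:plus}, these are the two plus spaces.
\end{proof}

\section{The relation with Jacobi forms}\label{sec:jacobi}
For $\phi\in\mathbb{S}(\Af^m)$, put
\[
\theta_\phi(z,w)=\sum_{x\in F^m}\phi(x)\,\ee(\Tr(z[x]+2\,\tp{x}w)),
\]
so that $\theta_{\Phi_\lambda}=\theta_\lambda$.
The transformation law of theta series states that
\begin{equation}\label{eq:theta}
j^{-1}\cdot(\theta_\phi|_0g)=\theta_{\omega_{\psi_1}(\gamma_f)^{-1}\phi}\qquad(\gamma=(g,j)\in\mathcal{G}).
\end{equation}
This is Weil's theorem \cite{Weil} that summation over $F^m$ is invariant under $Sp_m(F)$, applied to the product of $\phi$ with a Gaussian; see also \cite{Sh93}.

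Let $\eta=-1$.
Then $\psi=\overline{\psi_1}$, so $\omega$ is the complex conjugate of $\omega_{\psi_1}$.

We recall why the theta expansion exists.
For holomorphic $G$, the case $x=0$ of (J1) means that
\[
G=\sum_{r\in\oo^m}a_r(z)\,\ee(\Tr(z[r]/4+\tp{r}w))
\]
with unique holomorphic $a_r$.
The case $y=0$ then means that $a_{r+2x}=a_r$ for all $x\in\oo^m$.
So the holomorphic solutions of (J1) correspond bijectively, through (\ref{eq:thetaexp}), to the linear maps $\iota^G:\Phi_\lambda\mapsto G_\lambda$ from $W$ to the holomorphic functions on $\mathfrak{h}_m^n$.

\begin{proposition}\label{prop:jacobi}
The map $G\mapsto\iota^G$ gives isomorphisms
\[
J_{k+1,1}\cong\Hom_{\widetilde{K}}(W,\mathcal{M}),\qquad
J_{k+1,1}^{\mathrm{CUSP}}\cong\Hom_{\widetilde{K}}(W,\mathcal{M}_0).
\]
\end{proposition}
\begin{proof}
Let $G$ be a holomorphic solution of (J1).
For $\gamma=(g,j)\in\mathcal{G}$, put $\phi_\lambda=\omega(\gamma_f)^{-1}\Phi_\lambda$.
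By (\ref{eq:theta}),
\begin{equation}\label{eq:slash}
G|_{k+1}g=\sum_\lambda(G_\lambda|\gamma)\,\theta_{\overline{\phi_\lambda}}.
\end{equation}
If $g\in\Gamma$, then $\{\phi_\lambda\}$ is another orthonormal basis of $W$, and so $G=\sum_\lambda\iota^G(\phi_\lambda)\theta_{\overline{\phi_\lambda}}$.
By the uniqueness of the theta expansion, (J2) is therefore equivalent to
\begin{equation}\label{eq:equiv}
\iota^G(\phi)|\gamma=\iota^G(\omega(\gamma_f)^{-1}\phi)\qquad(\phi\in W,\ \gamma_f\in\widetilde{K}).
\end{equation}

Assume (\ref{eq:equiv}).
An open subgroup of $\widetilde{K}$ acts trivially on $W$, and $G_\lambda|\gamma=G_\lambda$ whenever $\gamma_f$ lies in it.
Hence for an arbitrary $\gamma\in\mathcal{G}$ there are Fourier expansions $G_\lambda|\gamma=\sum_Tc_\lambda(T)q^T$, and (\ref{eq:slash}) gives
\[
f_g(T+r\,\tp{r}/4,\,r)=\sum_\lambda c_\lambda(T)\,\overline{\phi_\lambda(r/2)}.
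\]
The $\phi_\lambda$ are locally constant and linearly independent, so they remain independent on the dense subset $F^m$ of $\Af^m$.
For a given $T$, the left side thus vanishes for all $r$ if and only if all $c_\lambda(T)$ vanish.
It follows that (J3) holds if and only if all $G_\lambda\in\mathcal{M}$, and that $G$ is a cusp form if and only if all $G_\lambda\in\mathcal{M}_0$.

Finally, for a map with values in $\mathcal{M}$, condition (\ref{eq:equiv}) is $\widetilde{K}$-equivariance, by (\ref{eq:rho}) and density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Proposition \ref{prop:plus}, Lemma \ref{lem:key} and Proposition \ref{prop:jacobi} give
\[
M^+_{k+1/2}(\Gamma_0(4))\cong\mathcal{M}^+\cong\Hom_{\widetilde{K}}(W,\mathcal{M})\cong J_{k+1,1}.
\]
From left to right, $h$ goes to $h(z/4)$, then to the map $\Phi_\lambda\mapsto h_\lambda$, and then to $\sum_\lambda h_\lambda\theta_\lambda$.
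From right to left, $G$ goes to $\iota^G$, then to $\sum_\lambda G_\lambda$, and then to $\sum_\lambda G_\lambda(4z)$.
The same chain with $\mathcal{M}_0$ in place of $\mathcal{M}$ treats the cusp forms.
\end{proof}

\begin{remark}\label{rem:conv}
Our definitions agree with those of \cite[\S\S4, 6--8]{Su}.
They compare with the introduction of that paper as follows.

Put $\tilde{j}(g,z)=\theta_0(gz,0)/\theta_0(z,0)$ for $g\in\Gamma_0(4)$.
By (\ref{eq:theta}), our factor of automorphy $\varepsilon(\gamma_f)j(z)\det(cz+d)^k$ equals $\tilde{j}\det(cz+d)^k$ if $\eta=1$, and $\tilde{j}^{-1}\det(cz+d)^{k+1}$ if $\eta=-1$.
The latter is $\tilde{j}^3\det(cz+d)^{k-1}$, because $\tilde{j}^4=\det(cz+d)^2$ \cite{Sh85}.
So when the $k_i$ have a common parity, the spaces of \cite[\S1]{Su} are ours with $\eta=(-1)^{k_1}$.
Cusp forms are defined there by the cuspidality of $h^4$, which is equivalent to our condition since the Siegel operator is multiplicative.

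For the comparison with Jacobi forms one takes $\eta=-1$ whatever the parity of $k$, as is done in \cite[\S8]{Su} and in the definition of $h_\lambda$ in \cite[\S1]{Su}.
The constant $2^{mn}=\prod_{v<\infty}|2|_v^{-m}$ in (\ref{eq:EK}) is that of \cite[Definition 4.2]{Su}; in \cite[\S1]{Su} the exponent is misprinted as $+m$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.
\bibitem{BB} J. H. Bruinier and M. Bundschuh, \emph{On Borcherds products associated with lattices of prime discriminant}, Ramanujan J. \textbf{7} (2003), 49--61.
\bibitem{Cas} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, unpublished notes.
\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. \textbf{55}, Birkh\"auser, 1985.
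\bibitem{HI} K. Hiraga and T. Ikeda, \emph{On the Kohnen plus space for Hilbert modular forms of half-integral weight I}, Compos. Math. \textbf{149} (2013), 1963--2010.
\bibitem{Ibu92} T. Ibukiyama, \emph{On Jacobi forms and Siegel modular forms of half integral weights}, Comment. Math. Univ. St. Paul. \textbf{41} (1992), 109--124.
\bibitem{Ibu26} T. Ibukiyama, \emph{Jacobi forms and Siegel modular forms of half-integral weight for higher levels}, arXiv:2612.12614 (2026).
\bibitem{Kohnen} W. Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. \textbf{248} (1980), 249--266.
\bibitem{Rao} R. Ranga Rao, \emph{On some explicit formulas in the theory of Weil representation}, Pacific J. Math. \textbf{157} (1993), 335--371.
\bibitem{Sh85} G. Shimura, \emph{On Eisenstein series of half-integral weight}, Duke Math. J. \textbf{52} (1985), 281--314.
\bibitem{Sh93} G. Shimura, \emph{On the transformation formulas of theta series}, Amer. J. Math. \textbf{115} (1993), 1011--1052.
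\bibitem{Su} R.-H. Su, \emph{The Kohnen plus space for Hilbert-Siegel modular forms}, arXiv:1507.08904 (2015).
\bibitem{Weil} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.
\bibitem{Zhang} Y. Zhang, \emph{Half-integral weight modular forms and modular forms for Weil representations}, arXiv:1705.07546 (2017).
\end{thebibliography}

\end{document}
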